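\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\renewcommand\P{{\bf P}}
\newcommand\E{{\bf E}}
\newcommand\I{{\bf I}}
\newcommand\proof{\noindent{\it Proof}}
\newcommand\hX{\widehat\Xi}
\newcommand\uV{\underline V}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\Large The Kesten--Stigum Theorem for a Critical Branching Random Walk when the Variance Is Not Finite}

{\small {\bf Abstract.}
We study a branching random walk whose spine $S_n$ oscillates. The spine need not have a variance or a mean, and need not belong to a domain of attraction. We find a necessary and sufficient condition for the analogue of the derivative martingale to have a non-degenerate limit $Z$. If $\P\{S_n\ge0\}$ is bounded away from zero, the condition becomes an integral test for the first generation. In that case the additive martingale, divided by the probability that the spine stays non-negative, converges to $Z$ in probability.

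We also determine when the test reduces to moment conditions of $L\log L$ type. Two examples show that such moment conditions are not necessary in general, and that the positivity assumption cannot be removed from the integral test.

\medskip
\noindent{\bf Keywords}: branching random walk, derivative martingale, Seneta--Heyde norming, ladder heights, truncated mean}

\section{Introduction}

Let $\Xi=\{X_i\}$ be a random finite or countable family of real numbers, with repetitions allowed. The branching random walk starts from one particle at the origin, and the displacements of the children of each particle form an independent copy of $\Xi$. We write $|u|$ for the generation of a particle $u$, $V(u)$ for its position, and $\uV(u)$ for the lowest position of $u$ and its ancestors. We assume that $\E\sum_ie^{-X_i}=1$, so that
$$
W_n=\sum_{|u|=n}e^{-V(u)}
$$
is a martingale, called the {\it additive martingale}. Let $(\hX_n,\xi_n)$, $n\ge1$, be independent size-biased families, each with a marked child:
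$$
\E f(\hX_n,\xi_n)=\E\sum_ie^{-X_i}f(\Xi,X_i).
$$
The random walk $S_n=\xi_1+\cdots+\xi_n$ is the {\it spine}. We put $\xi=\xi_1$, and denote its distribution by $F$ and its right tail by $\overline F$.

The Kesten--Stigum problem \cite{KS} asks when the natural martingale of a branching process has a non-degenerate limit. The following is known.

(i) If $S_n\to+\infty$, then the limit of $W_n$ is non-degenerate if and only if $\E[W_1J(\log W_1);W_1>e]<\infty$, where $J(x)=x/\E\min\{\xi^+,x\}$. This is due to Biggins \cite{B} and Lyons \cite{L} for a finite mean, and to Alsmeyer and Iksanov \cite{AI} in general.

(ii) If $\E\xi=0$ and $0<\E\xi^2<\infty$, then $W_n\to0$, and its role passes to the derivative martingale $\sum_{|u|=n}V(u)e^{-V(u)}$. After the work of Biggins and Kyprianou \cite{BK}, the exact condition for non-degeneracy was shown to be sufficient by A\"\i d\'ekon \cite{A} and necessary by Chen \cite{C}; see also \cite{MS}. Under this condition, $\sqrt nW_n$ converges in probability to a multiple of the limit (A\"\i d\'ekon and Shi \cite{AS}).

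Much less is known for an oscillating spine with infinite variance. He, Liu and Zhang \cite{HLZ} treated spines attracted to a spectrally positive stable law, and Boutaud and Maillard \cite{BM2} treated more general stable spines. Both papers work under sufficient conditions of $L\log L$ type, and the optimality of such conditions is left open in \cite{BM2}. To our knowledge, neither a necessary and sufficient condition for infinite variance nor a norming outside the stable domains of attraction has been obtained.

The aim of this paper is to solve the Kesten--Stigum problem for every oscillating spine. Our only standing assumption is
$$
\limsup S_n=+\infty,\qquad\liminf S_n=-\infty\qquad\mbox{a.s.}
$$
It implies that the mean number of children, $\E e^\xi$, exceeds $1$. It may be infinite.

Let $\sigma=\min\{n\ge1:S_n\ge0\}$, and let $\chi=S_\sigma$ be the weak ascending ladder height. Denote its renewal measure by $U$, and the renewal measure of the strict descending ladder heights, taken in absolute value, by $R$. Both measures include the zeroth term. We write $U(x)=U([0,x])$ and $R(x)=R([0,x])$, so that $R(x)=0$ for $x<0$, and we put
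$$
H(x)=R(x)U(x).
$$
Erickson's inequality \cite[Lemma 1]{E} relates $U$ to the truncated mean $m(x)=\E\min\{\chi,x\}$:
\begin{equation}\label{erickson}
\frac x{m(x)}\le U(x)\le\frac{2x}{m(x)},\qquad x>0.
\end{equation}
As in \cite{BM2}, the derivative martingale is replaced by
$$
Z_n=\sum_{|u|=n}R(V(u))e^{-V(u)}.
$$
Finally, put $r^*(y)=R(y^+)e^{-y}$ and define the weight of one ladder excursion,
$$
B=\sum_{k=1}^\sigma\sum_{X\in\hX_k}r^*(S_\sigma-S_k+X).
$$

\begin{Theorem}\label{T1}
The sequence $Z_n$ converges a.s.\ to a finite limit $Z$. If
\begin{equation}\label{test.B}
\E\Bigl[\frac{\log B}{m(\log B)};\ B>e\Bigr]<\infty,
\end{equation}
then $Z>0$ a.s.\ on the event of survival. Otherwise $Z=0$ a.s.
\end{Theorem}

The criterion can be expressed through the first generation if
\begin{equation}\label{pos}
\gamma\equiv\inf_{n\ge1}\P\{S_n\ge0\}>0.
\end{equation}
This holds for every symmetric spine. It also holds whenever $\P\{S_n\ge0\}$ has a positive limit, and so for every spine attracted without centring to a stable law that charges $(0,\infty)$. For $x\ge0$, put
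$$
Y(x)=\sum_iR(x+X_i)e^{-X_i},\qquad
\Phi(x)=Y(x)\min\{1,e^{-x}Y(x)\}.
$$

\begin{Theorem}\label{T2}
For any oscillating spine, the condition
\begin{equation}\label{test.int}
\int_{[0,\infty)}\E\Phi(x)\,U(dx)<\infty
\end{equation}
implies $\P\{Z>0\}>0$. Under {\rm(\ref{pos})}, it is also necessary.
\end{Theorem}

The next result gives the Seneta--Heyde norming. It involves no moment condition and no regular variation.

\begin{Theorem}\label{T3}
Suppose {\rm(\ref{pos})} holds. Then, as $n\to\infty$,
$$
\frac{W_n}{\P\{S_1\ge0,\ldots,S_n\ge0\}}\to Z\quad\mbox{in probability.}
$$
\end{Theorem}

For instance, $\sqrt{\pi n}\,W_n\to Z$ for every symmetric continuous $F$, by the Sparre Andersen formula. When the left tail of $F$ is not too heavy, the test (\ref{test.int}) splits into two moment conditions.

\begin{Corollary}\label{C1}
For any oscillating spine, the condition
\begin{equation}\label{test.mom}
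\E[W_1H(\log^+W_1)]+\E[Z_1U(\log^+Z_1)]<\infty
\end{equation}
implies $\P\{Z>0\}>0$. Under {\rm(\ref{pos})}, the condition {\rm(\ref{test.mom})} holds if and only if $\P\{Z>0\}>0$ and $\E H(\xi^-)<\infty$.
\end{Corollary}

\begin{Corollary}\label{C2}
Let $\E\xi=0$. Suppose that either $\E\xi^2<\infty$ and $\alpha=2$, or $\overline F(x)\sim cx^{-\alpha}$ with $c>0$, $1<\alpha<2$ and $\E(\xi^-)^\alpha<\infty$. Put $\widetilde W=\sum_iX_i^+e^{-X_i}$. Then the derivative martingale has a non-degenerate limit if and only if
$$
\E[W_1(\log^+W_1)^\alpha]+\E[\widetilde W(\log^+\widetilde W)^{\alpha-1}]<\infty.
$$
\end{Corollary}

The case $\alpha=2$ is the theorem of A\"\i d\'ekon and Chen. For $\alpha<2$, the corollary shows that the condition used in \cite{HLZ} is necessary. When (\ref{pos}) fails, Theorem \ref{T1} still decides whether $Z$ is degenerate, but we make no claim about the norming of $W_n$.

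Our use of ladder heights with Erickson's inequality follows the work of Denisov, Foss and Korshunov \cite{DFK} on the supremum of a random walk without a mean. They pass to ladder heights and replace the missing mean by a truncated one. They recover Wald's identity by integrating a concave truncation against the taboo renewal measure, and they control renewal functions by (\ref{erickson}). In a similar step here, the variable without a mean is the martingale limit itself. Its concave truncation $\mu$ satisfies the Wald-type identity (\ref{wald}) below. Under (\ref{pos}), monotonicity then forces $\mu$ to be comparable with $R$ at every point, which gives the necessity in Theorem \ref{T2}.

Several other tools are borrowed. The spine formula comes from \cite{L,BK}, and the decomposition of the conditioned walk from Tanaka \cite{T}; for finite variance, compare \cite{C}. The equation (\ref{DL}) goes back to Durrett and Liggett \cite{DL}. The end of the proof of Lemma \ref{theta} is Erickson's argument, in the form used for perpetuities in \cite{GM}. Theorem \ref{T3} uses the truncated first moment method of \cite{BM1}.

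Sections \ref{ladder} and \ref{conditioned} contain auxiliary results on the ladder variables and on the conditioned spine. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{criteria}, the corollaries in Section \ref{moments}, and Theorem \ref{T3} in Section \ref{norming}. Section \ref{examples} gives the examples.

\section{Bounds for the ladder renewal functions and the first descending ladder epoch}\label{ladder}

Under $\P_x$, the spine and the branching random walk start from $x$, and $\P=\P_0$. Put
$$
\tau=\min\{n\ge0:S_n<0\},\qquad p_n(x)=\P_x\{\tau>n\},\qquad p_n=p_n(0).
$$
The letters $c$ and $C$ denote positive constants that depend only on the law of $\Xi$ and on the indices shown.

We use the following classical facts; see \cite[Chapters XII and XVIII]{F} and \cite{BD}. On $[0,\infty)$, the functions $R$ and $U$ are unbounded, subadditive and at least $1$. Consequently,
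$$
H(2x)\le4H(x),\qquad H(x)\le C(1+x)^2,\qquad H(tx)\ge t^2H(x)/4\quad(0<t\le1).
$$
Further, $\E R(x+\xi)=R(x)$ for $x\ge0$, and $U(dy)=\sum_{n\ge0}\P\{S_n\in dy,\tau>n\}$ is the taboo renewal measure. Splitting a path at the first time of its minimum gives, for $f\ge0$,
\begin{equation}\label{green}
\sum_{n\ge0}\E_x[f(S_n);\tau>n]=\int_{[0,x]}R(dz)\int f(x-z+y)\,U(dy).
\end{equation}
The Spitzer--Baxter identity states that, for $0<s\le1$ and $\lambda\ge0$,
\begin{equation}\label{SB}
\sum_{n\ge0}s^n\E[e^{-\lambda S_n};\tau>n]
=\exp\sum_{n\ge1}\frac{s^n}n\E[e^{-\lambda S_n};S_n\ge0].
\end{equation}
Its dual version concerns the walk staying strictly negative. At $s=1$, the left-hand sides of the two versions are the Laplace transforms of $U$ and of $R$.

The first two lemmas are in the spirit of \cite{P} and \cite{KMR}. We include their short proofs.

\begin{Lemma}\label{pruitt}
For all $x>0$ and $n\ge1$, $\ \P\{\max_{k\le n}|S_k|>x\}\le8n/H(x)$.
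\end{Lemma}

\proof. Let $q=\P\{\min_{k\le n}S_k<-x\}$. After each visit to $[0,x]$, the walk becomes negative within $n$ steps with probability at least $q$. So the mean number of visits to $[0,x]$ before $\tau$ is at most $n/q$. If the walk starts from $x/2$, then by (\ref{green}) this mean is at least $R(x/2)U(x/2)\ge H(x)/4$. Hence $q\le4n/H(x)$.

The same argument applies to $-S_n$. That walk has the same function $H$, because the weak and strict renewal measures differ by the same constant factor in both directions. The lemma is proved.

\medskip
For $t\ge1$, put $\ell(t)=\exp\sum_{n\le t}n^{-1}\P\{S_n\ge0\}$.

\begin{Lemma}\label{U.ell}
For all $x\ge0$, $\ c\,\ell(H(x))\le U(x)\le C\ell(H(x))$.
\end{Lemma}

\proof. By right-continuity we may take $x>0$. Write $H=H(x)$. Lemma \ref{pruitt} gives
$$
\E(1-e^{-|S_n|/x})\le\int_0^1\P\{|S_n|>tx\}\,dt
\le\int_0^1\min\Bigl\{1,\frac{32n}{t^2H}\Bigr\}dt\le12\sqrt{n/H}.
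$$
Therefore $\sum_{n\le H}n^{-1}\E(1-e^{-|S_n|/x})\le24$. By subadditivity, $\int e^{-y/x}U(dy)$ lies between $U(x)/e$ and $2U(x)$, and the same holds for $R$. Apply (\ref{SB}) and its dual with $s=1$ and $\lambda=1/x$, keeping only the terms $n\le H$. This yields
$$
U(x)\ge c\,\ell(H),\qquad R(x)\ge cH/\ell(H).
$$
Since $R(x)U(x)=H$, the second inequality is the required upper bound.

\medskip
Under (\ref{pos}), we have
\begin{equation}\label{ell.growth}
\ell(s)/\ell(t)\le C(s/t)^\gamma,\qquad1\le s\le t.
\end{equation}
By Lemma \ref{U.ell}, it follows that $U(y)/U(x)\le C(R(y)/R(x))^\gamma$ for $0\le y\le x$. So, for small $\varepsilon_0$, the points $y\le x$ with $R(y)<\varepsilon_0R(x)$ carry at most half of the mass $U(x)$. We have obtained the following.

\begin{Corollary}\label{C3}
Suppose {\rm(\ref{pos})} holds. There is $\varepsilon_0>0$ such that, for every $x\ge0$, the set $I_x=\{y\in[0,x]:R(y)\ge\varepsilon_0R(x)\}$ satisfies
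$$
\int_{I_x}R\,dU\ge\varepsilon_0H(x)/2.
$$
\end{Corollary}

The next lemma is needed only for Theorem \ref{T3}.

\begin{Lemma}\label{tau}
Suppose {\rm(\ref{pos})} holds. Then:

{\rm(i)} $np_n\ge c\,\ell(n)$, $\ p_n(x)\le CR(x)p_n$, and $p_j\le Cnp_n/j$ for $1\le j\le n$;

{\rm(ii)} $p_{n-k}(x)/p_n\to R(x)$ as $n\to\infty$, for fixed $k$ and $x$;

{\rm(iii)} for fixed $a\ge0$, uniformly in $x\ge0$,
$$
\P_a\{S_n\le x,\tau>n\}\le2R(a)U(x)/n+o(p_n).
$$
\end{Lemma}

\proof. Let $S'$ be an independent copy of $S$. Differentiating (\ref{SB}) in $s$ and comparing coefficients, we get
\begin{equation}\label{recursion}
n\P\{S_n\le x,\tau>n\}=\sum_{j=0}^{n-1}\P\{S_j+S'_{n-j}\le x,\ \tau>j,\ S'_{n-j}\ge0\}.
\end{equation}
The right-hand side is at most $U(x)$. Put $A_n=\E\min\{\tau,n\}=\sum_{j<n}p_j$. For $x=\infty$, (\ref{recursion}) gives $\gamma A_n\le np_n\le A_n$. In particular, $jp_j\le A_n\le np_n/\gamma$ for $j\le n$.

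For $n\ge2$, take $\lambda=0$ and $s=1-1/n$ in (\ref{SB}). The left-hand side is at most $2A_n$ and the right-hand side is at least $\ell(n)/e$. Hence $np_n\ge c\,\ell(n)$.

Fix $x\ge0$. Let $v_k$ be the probability that $k$ is a strict descending ladder epoch and $S_k\ge-x$, with $v_0=1$. Then $\sum_kv_k=R(x)$ and
\begin{equation}\label{conv}
p_n(x)=\sum_{k=0}^nv_kp_{n-k}.
\end{equation}
Summing over $n$ gives the truncated Wald inequality $\E_x\min\{\tau,n\}\le R(x)A_n$. Thus $np_n(x)\le R(x)A_n$, which completes (i).

By (\ref{conv}), $\liminf p_n(x)/p_n\ge R(x)$. Since $p_{n+1}=\E p_n(\xi)$ and $\E R(\xi)=1$, Fatou's lemma shows that $p_{n+1}/p_n\to1$. The dual of (\ref{recursion}) gives
$$
kv_k\le\sum_{j<k}v_j\P\{|S_{k-j}|\le x\}\to0\quad\mbox{as }k\to\infty,
$$
by dominated convergence. Therefore
\begin{equation}\label{late}
\sum_{n/2<k\le n}v_kp_{n-k}=o(A_n/n)=o(p_n).
\end{equation}
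For the terms $k\le n/2$ in (\ref{conv}), the ratio $p_{n-k}/p_n$ is bounded, and it tends to $1$ for each fixed $k$. This proves (ii).

For (iii), take the numbers $v_k$ that correspond to the level $a$. Splitting at the minimum bounds the probability by $\sum_kv_k\P\{S_{n-k}\le x,\tau>n-k\}$. Now apply (\ref{recursion}) for $k\le n/2$, and (\ref{late}) for the remaining terms.

\section{The conditioned spine and its ladder excursions}\label{conditioned}

Let $\mathcal G_n$ be generated by the first $n$ pairs $(\hX_k,\xi_k)$. For $x\ge0$, define $\P_x^\uparrow$ by the density $R(S_n)\I\{\tau>n\}/R(x)$ with respect to $\P_x$ on $\mathcal G_n$. Then, for $f\ge0$,
\begin{equation}\label{up}
\E_0^\uparrow\sum_{n\ge0}f(S_n)=\int fR\,dU,\qquad
\E_x^\uparrow f(\hX_1)=\frac{\E[Y(x)f(\Xi)]}{R(x)}.
\end{equation}
For $0\le z\le x$ and any event $A$ determined by the pairs,
\begin{equation}\label{min}
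\P_x^\uparrow\{A,\ \inf_nS_n\ge z\}=\frac{R(x-z)}{R(x)}\,\P_{x-z}^\uparrow\{A\}.
\end{equation}
Indeed, let $A\in\mathcal G_k$ and $n\ge k$. With the infimum taken up to time $n$, the left-hand side equals $\E_{x-z}[R(z+S_n);A,\tau>n]/R(x)$. Since $0\le R(z+S_n)-R(S_n)\le R(z)$ on $\{\tau>n\}$ and $p_n(x-z)\to0$, we obtain (\ref{min}) as $n\to\infty$.

Call $n$ a {\it cut time} if $S_j\ge S_n$ for all $j\ge n$. The next lemma is Tanaka's decomposition \cite{T}, with the families attached to the steps.

\begin{Lemma}\label{tanaka}
Under $\P_0^\uparrow$, the cut times $0=\nu_0<\nu_1<\cdots$ divide the sequence of pairs into independent blocks. Each block is distributed as $(\hX_\sigma,\xi_\sigma),\ldots,(\hX_1,\xi_1)$ under $\P$. Under $\P_a^\uparrow$, the infimum of the walk is attained, and the pairs that follow its first attainment have the law $\P_0^\uparrow$.
\end{Lemma}

\proof. Let $A\in\mathcal G_n$, and let $A'$ be an event for the pairs after time $n$. By the Markov property and (\ref{min}),
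$$
\P_a^\uparrow\{A,\ n\mbox{ is a cut time},\ A'\}=\P_a\{A,\tau>n\}\,\P_0^\uparrow\{A'\}/R(a).
$$
Take $a=0$. A cut time $n\ge1$ equals $\nu_1$ exactly when $S_j>S_n$ for $0<j<n$. Reversing the first $n$ pairs turns this condition, together with $\tau>n$, into $\sigma=n$. As $\sigma<\infty$ a.s., the first assertion follows.

For the second, let $A$ be the event that $n$ is a strict descending ladder epoch or $n=0$. The probabilities $\P_a\{A,\tau>n\}$ sum over $n$ to $R(a)$, so the cases $n\ge0$ exhaust the total mass. The lemma is proved.

\medskip
In particular, under $\P_0^\uparrow$ the levels $L_j=S_{\nu_j}$ form a renewal process with renewal measure $U$, and $S_n\to\infty$.

\begin{Lemma}\label{hit}
Under {\rm(\ref{pos})}, $\ \P_0^\uparrow\{S_n\in I_x\mbox{ for some }n\}\ge\varepsilon_0/2$ for every $x\ge0$.
\end{Lemma}

\proof. By (\ref{up}) and Corollary \ref{C3}, the mean number of visits to $I_x$ is at least $\varepsilon_0H(x)/2$. By (\ref{green}), the mean number of visits to $[0,x]$ under $\P_y^\uparrow$ is at most $H(x)$ for every $y\le x$. It remains to apply the strong Markov property at the first visit to $I_x$.

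\medskip
Put $r(y)=R(y)e^{-y}$ and
$$
\theta_n=\sum_{X\in\hX_n}r(S_{n-1}+X),\qquad\Theta=\sum_{n\ge1}\theta_n.
$$
The sum $\sum_ir^*(X_i)$ has mean $\E R(\xi^+)\le2$. So it is finite a.s., also for the size-biased family, and hence $B$ and each $\theta_n$ are finite a.s. By (\ref{up}),
\begin{equation}\label{cond.theta}
\E^\uparrow_0[\min\{1,\theta_n\}\mid\mathcal G_{n-1}]=\frac{\E\Phi(x)}{R(x)}\quad\mbox{on }\{S_{n-1}=x\}.
\end{equation}

\begin{Lemma}\label{theta}
If {\rm(\ref{test.B})} holds, then $\Theta<\infty$ $\P_a^\uparrow$-a.s.\ for every $a\ge0$. Conversely, if $\Theta<\infty$ $\P_0^\uparrow$-a.s., then {\rm(\ref{test.B})} holds.
\end{Lemma}

\proof. By (\ref{erickson}), the condition (\ref{test.B}) means that $\E U(\log^+B)<\infty$. Under $\P_0^\uparrow$, put
$$
B_j=\sum_{\nu_{j-1}<n\le\nu_j}\ \sum_{X\in\hX_n}r^*(S_{n-1}+X-L_{j-1}).
$$
By Lemma \ref{tanaka}, the pairs $(L_j-L_{j-1},B_j)$ are independent copies of $(\chi,B)$.

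Suppose that $\E U(\log^+B)<\infty$. Then
$$
\sum_j\P_0^\uparrow\{\log B_j>L_{j-1}/4\}\le\E U(4\log^+B)<\infty,
$$
so $\sum_je^{-L_{j-1}/2}B_j<\infty$ a.s. For $L\ge0$, subadditivity gives
$$
r(L+y)\le r^*(L+y)\le2R(L)e^{-L}r^*(y)\le Ce^{-L/2}r^*(y).
$$
Hence $\Theta$ is finite $\P_0^\uparrow$-a.s., even with $r^*$ in place of $r$. The same inequality and the last assertion of Lemma \ref{tanaka} give the result under $\P_a^\uparrow$.

Now suppose that $\Theta<\infty$ $\P_0^\uparrow$-a.s. Let $K_n$ be the event that $\theta_n\le1$ and $S_{n-1}+X<0$ for some $X\in\hX_n$. Given $S_{n-1}=x$, its probability is, by (\ref{up}), at most
$$
\frac{e^x\,\E\sum_i\I\{X_i<-x\}}{R(x)}=\frac{\E[e^{x+\xi};x+\xi<0]}{R(x)}\le\frac{\P\{x+\xi<0\}}{R(x)}.
$$
Therefore
$$
\sum_n\P_0^\uparrow\{K_n\}\le\int\P\{x+\xi<0\}\,U(dx)=\P\{\tau<\infty\}=1.
$$
Since $\theta_n\to0$, only finitely many families along the spine have a child below zero. For $L\ge0$ and $L+y\ge0$ we have $r(L+y)\ge e^{-L}r^*(y)$. It follows that $\sum_je^{-L_{j-1}}B_j<\infty$ a.s.

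Put $\overline G(x)=\P\{\log B>x\}$. By the conditional Borel--Cantelli lemma, $\sum_j\overline G(L_j)<\infty$ a.s. Since $\overline G$ is non-increasing, the partial sums $T_n=\sum_{j=0}^n\overline G(L_j)$ satisfy $\E_0^\uparrow T_n^2\le2(\E_0^\uparrow T_n)^2$. By the Paley--Zygmund inequality, $T_n\ge\E_0^\uparrow T_n/2$ with probability at least $1/8$. So the means $\E_0^\uparrow T_n$ are bounded, that is, $\int\overline G\,dU<\infty$. This gives $\E U(\log^+B)<\infty$ and completes the proof.

\section{The criteria for the limit to be non-degenerate}\label{criteria}

We recall the spine formula \cite{L,BK}. Let $f\ge0$ depend on the first $n$ generations and on a marked particle of generation $n$. Then
\begin{equation}\label{spine}
\E_x\sum_{|v|=n}e^{-V(v)}f(v)=e^{-x}\E_xf(w_n).
\end{equation}
On the right-hand side, the tree is grown around a line of descent $w_0,w_1,\ldots$. The particle $w_{j-1}$ has the family $\hX_j$, the particle $w_j$ is at $S_j$, and all other particles reproduce in the ordinary way.

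For $a\ge0$, put
$$
D_n^a=\sum_{|u|=n}R(a+V(u))e^{-V(u)}\I\{\uV(u)\ge-a\}.
$$
This is a non-negative martingale with mean $R(a)$, and its limit $D^a$ is non-decreasing in $a$. We also use
$$
M_n=\sum_{|u|=n}r(V(u))\I\{\uV(u)\ge0\},\qquad M=\lim M_n.
$$
Under $\P_a$, the sequence $M_n$ is distributed as $e^{-a}D_n^a$ under $\P$.

Both criteria will follow from a general statement in terms of the conditioned spine.

\begin{Theorem}\label{T4}
The sequence $Z_n$ converges a.s.\ to a finite limit $Z$. We have $\P\{Z>0\}>0$ if and only if $\Theta<\infty$ $\P_0^\uparrow$-a.s. In this case, $Z>0$ a.s.\ on the event of survival.
\end{Theorem}

\proof. {\it Convergence.} Let $\Omega_a=\{\inf_uV(u)\ge-a\}$. Counting the particles that are the first on their lines to go below $-a$, we get $\P\{\Omega_a\}\ge1-e^{-a}$ from (\ref{spine}). Also $\E[W_n;\Omega_a]\le p_n(a)\to0$. Hence $W_n\to0$ and $\inf_{|u|=n}V(u)\to\infty$ a.s. On $\Omega_a$, for large $n$,
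$$
0\le D_n^a-Z_n\le R(a)W_n.
$$
Thus $Z_n$ converges, and
\begin{equation}\label{Z.D}
Z=D^a\quad\mbox{on }\Omega_a.
\end{equation}
In particular, $Z\ge D^0$ a.s.

Let $Z^{(i)}$ be the limit for the subtree of the $i$th child. The same comparison gives $Z\ge\sum_ie^{-X_i}Z^{(i)}$. So $q=\P\{Z=0\}$ satisfies $q\le\E q^N$, where $N$ is the number of children. If $q<1$, then convexity shows that $q$ does not exceed the extinction probability. This proves the last assertion of the theorem.

{\it Sufficiency.} Apply (\ref{spine}) with the weight $R(V(v))\I\{\uV(v)\ge0\}$, which gives the pairs along the spine the law $\P_0^\uparrow$. Given these pairs, the conditional mean of $M_n$ is at most $\Theta$. By Markov's inequality,
$$
\E[M_n;M_n>K]\le\E_0^\uparrow\min\{1,\Theta/K\}.
$$
If $\Theta<\infty$ a.s., then $M_n$ is uniformly integrable. Hence $\E D^0=1$ and $\P\{Z>0\}>0$.

{\it Necessity.} Suppose that $\P\{Z>0\}>0$. For $x\ge0$, put $g(x)=1-\E_xe^{-M}$ and
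$$
\mu(x)=e^xg(x)=e^x\,\E\bigl(1-\exp(-e^{-x}D^x)\bigr).
$$
Let $g=\mu=0$ on $(-\infty,0)$. The function $\mu$ is a smoothed version of the truncated mean $\E\min\{D^x,e^x\}$. It satisfies $\mu\le R$. It is non-decreasing, because $t(1-e^{-d/t})$ increases in both $t$ and $d$.

The limit $M$ is the sum of the corresponding limits for the subtrees of the children. This holds for infinitely many children as well. Indeed, given $\Xi$, the contribution of the children with $i>k$ is a non-negative martingale with mean $\sum_{i>k}r(x+X_i)$. This mean tends to $0$ as $k\to\infty$, and the maximal inequality applies. Writing $g_i=g(x+X_i)$, we get
$$
g(x)=1-\E\prod_i(1-g_i),\qquad x\ge0.
$$
By (\ref{Z.D}), $g$ is positive on some half-line $[a,\infty)$. Since $\P\{\xi>0\}>0$, the last equation extends this step by step to $[0,\infty)$. In terms of $\mu$, the equation reads
\begin{equation}\label{DL}
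\E\mu(x+\xi)=\mu(x)+\kappa(x),\qquad
\kappa(x)=e^x\,\E\Bigl[\sum_ig_i-1+\prod_i(1-g_i)\Bigr]\ge0.
\end{equation}
Iterating it along the killed walk gives the Wald-type identity
\begin{equation}\label{wald}
\E[\mu(S_n);\tau>n]=\mu(0)+\sum_{k<n}\E[\kappa(S_k);\tau>k].
\end{equation}
The left-hand side is at most $\E[R(S_n);\tau>n]=1$. Hence $\int\kappa\,dU\le1$.

Put $s=\sum_ig_i$. We have $\prod_i(1-g_i)\ge e^{-s}-\frac12\sum_ig_i^2$ and $s-1+e^{-s}\ge\frac13\min\{s,s^2\}$. Since $g\le r$, it follows that
$$
\tfrac13e^x\,\E\min\{s,s^2\}\le\kappa(x)+\tfrac12\E f_0(x+\xi),\qquad f_0(y)=R^2(y)e^{-y}.
$$
The last term is integrable with respect to $U$, because
\begin{equation}\label{diag}
\int\E f_0(x+\xi)\,U(dx)\le\int f_0\,dU<\infty.
\end{equation}
For $\varepsilon\in(0,1]$, let $\Gamma=\{y\ge0:\mu(y)\ge\varepsilon R(y)\}$. Define $Y_\Gamma(x)$ and $\Phi_\Gamma(x)$ in the same way as $Y(x)$ and $\Phi(x)$, using only the children with $x+X_i\in\Gamma$. Then $s\ge\varepsilon e^{-x}Y_\Gamma(x)$, and we conclude that
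\begin{equation}\label{Gamma}
\int\E\Phi_\Gamma(x)\,U(dx)<\infty\quad\mbox{for every }\varepsilon\in(0,1].
\end{equation}

Let $\psi=\mu/R$ on $[0,\infty)$. By (\ref{DL}), $\psi(S_n)$ is a bounded submartingale under $\P_0^\uparrow$. Its limit equals $\lim\psi(L_j)$, which is constant by the Hewitt--Savage law. Therefore
\begin{equation}\label{psi}
\lim_n\psi(S_n)\ge\psi(0)>0\qquad\P_0^\uparrow\mbox{-a.s.}
\end{equation}
Take $\varepsilon=\psi(0)/2$. Considering separately the cases $Y_\Gamma\ge Y/2$ and $Y_\Gamma<Y/2$, we get $\Phi\le4\Phi_\Gamma+2(Y-Y_\Gamma)$. Thus
$$
\frac{\E\Phi(x)}{R(x)}\le4\,\frac{\E\Phi_\Gamma(x)}{R(x)}+2\,\P_x^\uparrow\{S_1\notin\Gamma\}.
$$
Sum this inequality along the conditioned spine. The first sum has a finite mean, by (\ref{up}) and (\ref{Gamma}). The second is finite a.s.\ by the conditional Borel--Cantelli lemma, since (\ref{psi}) allows only finitely many visits outside $\Gamma$. By (\ref{cond.theta}), $\sum_n\min\{1,\theta_n\}<\infty$ a.s., and so $\Theta<\infty$ a.s. The theorem is proved.

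\medskip
Theorem \ref{T1} follows from Theorem \ref{T4} and Lemma \ref{theta}.

\medskip
\proof\ of Theorem \ref{T2}. By (\ref{up}) and (\ref{cond.theta}), the integral in (\ref{test.int}) equals $\E_0^\uparrow\sum_n\min\{1,\theta_n\}$. If it is finite, then Theorem \ref{T4} applies.

Conversely, suppose that (\ref{pos}) holds and $\P\{Z>0\}>0$. By (\ref{psi}), the conditioned spine visits only finitely many points with $\psi(y)<\psi(0)/2$. Since $R$ is unbounded, $\inf I_x\to\infty$ as $x\to\infty$. So the probability of visiting such a point in $I_x$ tends to $0$. By Lemma \ref{hit}, for all large $x$ the set $I_x$ must then contain a point $y$ with $\psi(y)\ge\psi(0)/2$. The monotonicity of $\mu$ gives
$$
\mu(x)\ge\mu(y)\ge\tfrac12\psi(0)R(y)\ge\tfrac12\psi(0)\varepsilon_0R(x).
$$
On bounded intervals, $\mu\ge\mu(0)>0$. Hence $\Gamma=[0,\infty)$ for small $\varepsilon$, and (\ref{Gamma}) becomes (\ref{test.int}). The proof is complete.

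\section{Moment conditions for the first generation}\label{moments}

Put $\beta=\varepsilon_0/16$ and
$$
W^{(x)}=\sum_ie^{-X_i}\I\{X_i<0,\ H(-X_i)\ge\beta H(x)\}.
$$

\begin{Lemma}\label{pathwise}
Suppose {\rm(\ref{pos})} holds. For every $x\ge0$, on the event $\{W_1\ge e^x\}$,
\begin{equation}\label{path}
W_1H(x)\le C\int\Phi\,dU+2H(x)W^{(x)}.
\end{equation}
If {\rm(\ref{test.int})} also holds, then $\E[W_1;W_1\ge e^x]\le C/H(x)$ for all $x\ge0$.
\end{Lemma}

\proof. We may assume that $W^{(x)}\le W_1/2$. Let $J_x=\{y\in[0,x]:H(y)\ge4\beta H(x)\}$. The integral of $R\,dU$ over $[0,x]\setminus J_x$ is at most $4\beta H(x)$. By Corollary \ref{C3}, the integral over $J_x$ is therefore at least $\varepsilon_0H(x)/4$.

For $y\in J_x$ we have $H(y/2)\ge\beta H(x)$. So every child not counted in $W^{(x)}$ has $X_i\ge-y/2$, and $R(y+X_i)\ge R(y)/2$ for such a child. Hence $Y(y)\ge R(y)W_1/4\ge e^y/4$ and $\Phi(y)\ge R(y)W_1/16$. Integration over $J_x$ gives (\ref{path}).

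Lemma \ref{pruitt} with $n=1$ and the doubling property of $H$ yield $\P\{H(|\xi|)\ge t\}\le C/t$ for $t>0$. Thus $\E W^{(x)}\le C/H(x)$, and the second assertion follows by taking means in (\ref{path}).

\medskip
\proof\ of Corollary \ref{C1}. By subadditivity, $Y(x)\le R(x)W_1+Z_1$. Therefore
$$
\Phi(x)\le4R(x)W_1\min\{1,r(x)W_1\}+4Z_1\min\{1,e^{-x}Z_1\}.
$$
Use $r(x)\le Ce^{-x/2}$, and split the integral at $2\log^+W_1$ for the first term and at $\log^+Z_1$ for the second. The $U$-mass of unit intervals is bounded, so
$$
\int\Phi\,dU\le CW_1H(\log^+W_1)+CZ_1U(\log^+Z_1).
$$
Hence (\ref{test.mom}) implies (\ref{test.int}). It also implies $\E H(\xi^-)<\infty$, since $\log^+W_1\ge X_i^-$ for every $i$.

Conversely, suppose that (\ref{pos}) holds, $\P\{Z>0\}>0$ and $\E H(\xi^-)<\infty$. Then (\ref{test.int}) holds by Theorem \ref{T2}. Since $Y(x)\ge Z_1$, we have $\int\Phi\,dU\ge Z_1U(\log Z_1)$ on $\{Z_1\ge1\}$. So the second mean in (\ref{test.mom}) is finite. For the first, take $x=\log W_1$ in (\ref{path}) on the event $\{W_1\ge1\}$, and note that
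$$
H(x)W^{(x)}\le\beta^{-1}\sum_ie^{-X_i}H(X_i^-).
$$
The right-hand side has mean $\beta^{-1}\E H(\xi^-)<\infty$. The corollary is proved.

\medskip
\proof\ of Corollary \ref{C2}. Here $\P\{S_n\ge0\}\to1-1/\alpha$, so (\ref{pos}) holds. If $\E\xi^2<\infty$, both ladder heights have finite means. Let $\alpha<2$. By Chow's criterion \cite{Ch}, the descending ladder height of a centred walk has a finite mean if and only if
$$
\int_1^\infty\frac{x^2\,\P\{\xi^-\in dx\}}{\E[\xi^+\min\{\xi^+,x\}]}<\infty.
$$
The denominator is of order $x^{2-\alpha}$, so the criterion is satisfied. Thus $R(x)$ is asymptotically linear in both cases, and the limit of the derivative martingale is a positive multiple of $Z$.

For $\alpha<2$, the integrated weighted tail formula $\P\{\chi>x\}=\int\overline F(x+t)R(dt)$ shows that $\P\{\chi>x\}$ is of order $x^{1-\alpha}$. By (\ref{erickson}), in both cases $U(x)$ is of order $x^{\alpha-1}$ and $H(x)$ is of order $x^\alpha$. Since $c\widetilde W\le Z_1\le C(W_1+\widetilde W)$, the assertion follows from Corollary \ref{C1}.

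\section{The asymptotics of the additive martingale}\label{norming}

We now prove Theorem \ref{T3}. Fix $a\ge0$ and put $W_n'=\sum_{|u|=n}e^{-V(u)}\I\{\uV(u)\ge0\}$. In view of (\ref{Z.D}), it suffices to show that $W_n'/p_n\to M$ in $\P_a$-probability.

Let $\mathcal F_k$ be generated by the first $k$ generations. By Lemma \ref{tau}(i), (ii) and dominated convergence,
\begin{equation}\label{cond.mean}
\frac{\E_a[W_n'\mid\mathcal F_k]}{p_n}
=\sum_{|u|=k}e^{-V(u)}\I\{\uV(u)\ge0\}\frac{p_{n-k}(V(u))}{p_n}\to M_k
\end{equation}
a.s.\ as $n\to\infty$. If $Z=0$ a.s., then $M=0$ a.s., and Jensen's inequality gives
$$
\limsup_n\E_a\min\{1,W_n'/p_n\}\le\E_a\min\{1,M_k\}\to0\quad\mbox{as }k\to\infty.
$$
So we may assume that $\P\{Z>0\}>0$. Then (\ref{test.int}) holds, and $\Theta<\infty$ $\P_a^\uparrow$-a.s.\ by Theorem \ref{T1} and Lemma \ref{theta}.

For $|u|=k$, let $T_u$ be the contribution of the descendants of $u$ to $W_n'/p_n$. These variables are independent given $\mathcal F_k$. Put
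$$
\Lambda_{k,n}=\E_a\sum_{|u|=k}T_u\min\{1,T_u\}.
$$
Truncate each $T_u$ at $1$. Bounding the large parts by their means and the small parts by their variances, we obtain
$$
\E_a\Bigl|\frac{W_n'-\E_a[W_n'\mid\mathcal F_k]}{p_n}\Bigr|\le2\Lambda_{k,n}+\Lambda_{k,n}^{1/2}.
$$
By (\ref{cond.mean}) and $M_k\to M$, it remains to prove that
\begin{equation}\label{goal}
\lim_{k\to\infty}\limsup_{n\to\infty}\Lambda_{k,n}=0.
\end{equation}

Apply (\ref{spine}) and condition on the pairs along the spine. Jensen's inequality gives
$$
\Lambda_{k,n}\le\frac{\E_a[\min\{1,\Sigma\};\tau>n]}{p_n},\qquad
\Sigma=\frac1{p_n}\sum_{j=k+1}^n\sum_{X\in\hX_j}e^{-S_{j-1}-X}p_{n-j}(S_{j-1}+X).
$$
Fix a small $\delta>0$ and put $t=n-\lceil\delta n\rceil$. Write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ contains the terms with $j\le t$.

By Lemma \ref{tau}(i), $\Sigma'\le C_\delta\sum_{j=k+1}^t\theta_j$. By the same lemma, for any $\mathcal G_t$-measurable $f\ge0$,
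$$
\E_a[f;\tau>n]=\E_a[f\,p_{n-t}(S_t);\tau>t]\le C_\delta R(a)p_n\E_a^\uparrow f.
$$
Hence the contribution of $\Sigma'$ is at most
\begin{equation}\label{early}
C_\delta R(a)\,\E_a^\uparrow\min\Bigl\{1,C_\delta\sum_{j>k}\theta_j\Bigr\},
\end{equation}
which does not depend on $n$ and tends to $0$ as $k\to\infty$.

To estimate $\Sigma''$, put $\eta=\sqrt\delta$ and $x_n=\inf\{x\ge0:H(x)\ge\eta n\}$. For large $n$ we have $\eta n\le H(x_n)\le4\eta n$ and $x_n\ge c\sqrt{\eta n}$. Consider the events
\begin{align*}
E_1&=\{S_t\le3x_n\},\\
E_2&=\Bigl\{\min_{t\le j\le n}(S_j-S_t)<-x_n\Bigr\},\\
E_3&=\Bigl\{\sum_{X\in\hX_j}e^{-X}\ge e^{x_n}\mbox{ for some }j\in(t,n]\Bigr\}.
\end{align*}
Outside their union, $\Sigma''\le ne^{-x_n}/p_n$. This tends to $0$, because $p_n\ge c/n$.

Lemma \ref{tau}(i), (iii), Lemma \ref{U.ell} and (\ref{ell.growth}) give
$$
\frac{\P_a\{E_1,\tau>t\}}{p_n}\le C_a\frac{\ell(H(3x_n))}{\ell(n)}+o(1)\le C_a\eta^\gamma+o(1).
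$$
The events $E_2$ and $E_3$ are independent of $\mathcal G_t$. By Lemmas \ref{pruitt} and \ref{pathwise},
$$
\frac{\P_a\{E_2\cup E_3,\tau>t\}}{p_n}\le\frac{p_t(a)}{p_n}\cdot\frac{C\lceil\delta n\rceil}{H(x_n)}\le C_a\frac\delta\eta+o(1).
$$
Together with (\ref{early}), these bounds show that
$$
\limsup_{k\to\infty}\limsup_{n\to\infty}\Lambda_{k,n}\le C_a(\delta^{\gamma/2}+\delta^{1/2}).
$$
Letting $\delta\to0$ gives (\ref{goal}). Theorem \ref{T3} is proved.

\section{Examples}\label{examples}

The first example shows that every oscillating spine admits a non-degenerate limit, and that (\ref{test.mom}) is not necessary when the left tail of $F$ is heavy. The second shows that (\ref{test.int}) is not necessary without (\ref{pos}).

\begin{Example}
Let $F$ be the step distribution of any oscillating walk, and let $\Xi$ be a Poisson process with intensity $e^xF(dx)$.
\end{Example}

The spine has the step distribution $F$. The variable $Y(x)$ has mean $R(x)$ and variance $\E[R^2(x+\xi)e^{-\xi}]$. Hence
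$$
\E\Phi(x)\le e^{-x}\E Y^2(x)=f_0(x)+\E f_0(x+\xi).
$$
By (\ref{diag}), the condition (\ref{test.int}) holds, and $Z$ is non-degenerate.

Now let $F$ be symmetric and stable with index $\alpha<2$. Multiplying (\ref{SB}) by its dual, we get, for $x\ge1$,
$$
\log H(x)=\sum_{n\ge1}n^{-1}\E e^{-|S_n|/x}+O(1)\ge\alpha\log x-C.
$$
Thus $\E H(\xi^-)=\infty$, and (\ref{test.mom}) fails. Nevertheless, $\sqrt{\pi n}\,W_n$ converges in probability to a limit that is positive on the event of survival.

\begin{Example}
Let $\xi$ take values in $\{-1,0,1,\ldots\}$, with $\E\xi=0$, $F(\{0\})>0$ and $\overline F(x)\sim c/(x\log^2x)$. Put
$$
b_k=2^{k^4},\qquad n_k=\lceil e^{b_k}\rceil,\qquad q_k=c_0/b_k,
$$
where $c_0>0$ is so small that $q=\sum_kq_k\le F(\{0\})$. Let $\Xi$ consist of a Poisson process with intensity $e^x(F-q\delta_0)(dx)$ and, independently, of $N'$ children with displacement $0$. Here $N'=n_k$ with probability $q_k/n_k$, $k\ge1$, and $N'=0$ otherwise.
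\end{Example}

The spine again has the step distribution $F$. We have $R(x)=\lfloor x\rfloor+1$ for $x\ge0$, and $\P\{\chi=n\}=\P\{\xi\ge n\}\sim c/(n\log^2n)$. When $n\P\{\chi=n\}$ is slowly varying, the local renewal theorem \cite[Theorem 1.1]{AB} states that
$$
U(\{n\})\sim\P\{\chi=n\}/\P\{\chi>n\}^2.
$$
So $U(\{n\})$ is of order $1/n$, and $\int_{[0,x]}R\,dU$ is of order $x$. Since $\E\Phi(x)\ge R(x)\sum_kq_k\I\{x\le b_k\}$, the integral in (\ref{test.int}) is at least $c\sum_kq_kb_k=\infty$.

We show that $Z$ is nevertheless non-degenerate. By (\ref{min}), a conditioned walk at level $y$ stays at or above $y/2$ with probability at least $1/2$. Its future minimum is one of the levels $L_j$. Put $a_k=2^{-k}b_k$. Then
$$
\P_0^\uparrow\{S_n\in[a_k,3b_k]\mbox{ for some }n\}
\le\frac{2U([a_k/2,6b_k])}{U(3b_k)}\le\frac C{k^3}.
$$
Hence only finitely many of these intervals are visited, and each of them only finitely often.

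Next, as in Example 1,
$$
\frac{\E\Phi(x)}{R(x)}\le\frac{4f_0(x)+4\E f_0(x+\xi)}{R(x)}+4\sum_kq_k\min\{1,r(x)n_k\}.
$$
Sum this along the conditioned spine. The first term contributes a finite mean, by (\ref{up}) and (\ref{diag}). In the $k$th summand, the positions $x<a_k$ contribute a mean of at most $Cq_ka_k\le C2^{-k}$. The positions $x>3b_k$ contribute a mean of at most $Cq_k$, since $r(x)n_k\le Ce^{-x/2}$ there. The remaining positions give only finitely many terms in total. By (\ref{cond.theta}), $\Theta<\infty$ a.s., and Theorem \ref{T4} shows that $Z>0$ a.s.\ on the event of survival.

\begin{thebibliography}{99}
\bibitem{DFK} D. Denisov, S. Foss and D. Korshunov, Tail asymptotics for the supremum of a random walk when the mean is not finite, Queueing Systems 46 (2004) 15--33.
\end{thebibliography}

\end{document}
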